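\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\medskip}
\def\E{\mathsf{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\k{\kappa}
\def\la{\lambda}
\def\vol{\operatorname{vol}}

\begin{document}

\title{\bf Erd\H os's conjecture on sumsets of convex sets\\ holds for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A set of reals $a_1<\dots<a_n$ is called convex when the gaps $a_{i+1}-a_i$ increase strictly with $i$. Equivalently, it has the form
$$A_n(f)=\{f(1/n),f(2/n),\dots,f(n/n)\},$$
where $f$ is continuous, increasing and strictly convex on $[0,1]$. A conjecture attributed to Erd\H os (see Hegyv\'ari \cite{h}) says that every convex set satisfies
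$$|A\pm A|\gg_\varepsilon |A|^{2-\varepsilon}.$$
Its stronger form is $\E(A)\ll_\varepsilon|A|^{2+\varepsilon}$, where the additive energy $\E(A)$ counts the solutions of $a+b=c+d$ in $A$.

Elekes, Nathanson and Ruzsa \cite{enr} obtained the exponent $3/2$. Schoen and Shkredov \cite{ss} raised it to $8/5$ for differences and $14/9$ for sums. After a series of refinements, among them \cite{rs,bl}, Cushman, Demeter and Wu \cite{cdw} reached $5/3$ for differences and $8/5$ for sums. For the energy, the exponent $5/2$ of Konyagin \cite{k} and Garaev \cite{g} was lowered to $32/13$ by Shkredov \cite{sh}, and slightly further in \cite{bl}.

In this note we reach the conjectured exponent $2$, in the energy form and for every convex function, on average over $n$. Throughout, $Q\ge 16$ and
$$L=\exp\big(\sqrt{\log Q\,\log\log Q}\,\big)=Q^{o(1)}.$$

\begin{theorem}\label{main}
Let $f$ be continuous, increasing and strictly convex on $[0,1]$. Then
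$$\sum_{n\le Q}\E(A_n(f))\ll Q^3L^{O(1)},$$
with absolute implied constants.
\end{theorem}

\begin{corollary}\label{almost}
Let $f,g$ be two such functions and let $0<\varepsilon<1$. Then all but at most $Q^{1-\varepsilon+o(1)}$ integers $n\le Q$ satisfy
$$\E(A_n(f))\le n^{2+\varepsilon}\quad\text{ and }\quad |A_n(f)\pm A_n(g)|\ge n^{2-\varepsilon}.$$
\end{corollary}

Since $\E(A_n(f))\ge n^2$, Theorem \ref{main} is sharp up to the factor $L^{O(1)}$. No smoothness or lower bound on curvature is assumed, and $f$ may be chosen adversarially, depending on $Q$. Erd\H os's conjecture amounts to the assertion that no large $n$ is exceptional for the second inequality. We do not prove this, and we do not improve the bounds for an individual convex set.

We deduce Theorem \ref{main} from a count of rational points. Here and below, derivatives are taken from the right.

\begin{theorem}\label{count}
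Let $d\ge3$, $M\ge1$, and let $J_1,\dots,J_d\subseteq(0,1)$ be open intervals of length $\la_0\ge 1/Q$. Suppose that each $f_i:J_i\to\R$ is monotone, is strictly convex or strictly concave, and satisfies $1\le|f_i'|\le M$. Then the number of $(n,v)\in\Z\times\Z^d$ with $1\le n\le Q$, $v_i/n\in J_i$ and
$$f_1(v_1/n)+\dots+f_d(v_d/n)=0$$
is $\ll Q^{d-1}\la_0^{d-2}L^{O(1)}$. The implied constants depend only on $d$ and $M$.
\end{theorem}

For example, if $f'$ lies between two positive constants, then $A_n(f)$ contains $n^{1+o(1)}$ three-term progressions on average. An individual convex set may contain $\gg n^{3/2}$ of them \cite{bfr}.

The closest earlier result is due to Huang \cite{hu}. He proved that a fixed, sufficiently smooth, compact hypersurface in $\R^d$ with non-vanishing Gaussian curvature has $O(Q^{d-1+\varepsilon})$ rational points with denominator at most $Q$. See \cite{mu,st} for some weaker hypotheses, and \cite{ro} for the energy of $\{i^\a\}$. These Fourier-analytic results do not cover a general convex function. Even for $f(x)=e^x$ the relevant hypersurface has zero Gaussian curvature everywhere, and in general $f''$ may vanish almost everywhere.

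Our argument uses the geometry of numbers. We cut the hypersurface into smaller and smaller cells, enclose the cone over each cell in a thin convex body, and follow the successive minima of these bodies. The weighted sum of products of minima in Corollary \ref{step}, and the dichotomy used to estimate it, are adapted from Eskin, Margulis and Mozes \cite{emm}. For another use of lattices in counting points near manifolds see \cite{by}. The new ingredients are Lemmas \ref{subspace} and \ref{flat}, which require only the monotonicity of the derivatives.

\section{Preparations}

In Sections 2 and 3 we work under the hypotheses of Theorem \ref{count}. Implied constants depend on $d$ and $M$, and we may assume that $Q$ is large. Put $D=d+1$, and let $|\cdot|$ denote the maximum norm of a vector.

Let $B\subset\R^D$ be a symmetric convex body with successive minima $\mu_1\le\dots\le\mu_D$ with respect to $\Z^D$. Set
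$$\a_0(B)=1,\qquad \a_r(B)=(\mu_1\cdots\mu_r)^{-1},\qquad \a(B,W)=\frac{\vol_r(B\cap W)}{\det(W\cap\Z^D)},$$
where $W$ is a rational subspace of dimension $r$.

\begin{lemma}\label{minima}
We have $|B\cap\Z^D|\asymp\max_{0\le r\le D}\a_r(B)$, and $\a_r(B)\asymp\max_{\dim W=r}\a(B,W)$ for $1\le r\le D$. If $1\le r<D$, then there is a rational subspace $W_r$ of dimension $r$ such that every other such subspace $W$ satisfies
$$\a(B,W)\ll\a_r(B)\,\mu_r/\mu_{r+1}.$$
\end{lemma}

\begin{proof}
The first claim is the standard estimate $|B\cap\Z^D|\asymp\prod_i\max(1,1/\mu_i)$, see \cite{bhw}. By Minkowski's second theorem, $\a(B,W)\asymp(\nu_1\cdots\nu_r)^{-1}$, where the $\nu_i$ are the minima of $B\cap W$. Choose independent lattice vectors attaining $\mu_1,\dots,\mu_D$, and let $W_r$ be spanned by the first $r$. Always $\nu_i\ge\mu_i$, with equality for $W=W_r$. Every lattice vector of $B$-norm less than $\mu_{r+1}$ lies in $W_r$, so $\nu_r\ge\mu_{r+1}$ when $W\ne W_r$.
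\end{proof}

\begin{lemma}\label{stretch}
Let $u\in B$, $N\ge1$, and let $B'\subseteq 2B+[-N,N]u$ be a symmetric convex body. If $\delta$ is the distance from $u$ to $W$ in the norm of $B$, then
$$\a(B',W)\ll\min(N,1/\delta)\,\a(B,W).$$
\end{lemma}

\begin{proof}
Note that $\delta\le1$. Choose $w\in W$ at distance $\delta$ from $u$, so that $w\in2B$. Suppose that $b+tu\in W$ with $b\in2B$ and $|t|\le N$. Then $|t|\le\tau:=\min(N,2/\delta)$, and $b+t(u-w)\in4B\cap W$. Hence $B'\cap W\subseteq(4B\cap W)+[-\tau,\tau]w$. This set is covered by $O(\tau)$ translates of $6B\cap W$.
\end{proof}

We now define the cells and their bodies. Let
$$V=\{x\in J_1\times\dots\times J_d:\ f_1(x_1)+\dots+f_d(x_d)=0\},$$
which we may assume to be non-empty. A pair $(n,v)$ counted in Theorem \ref{count} is called a {\it solution}, and it is said to lie in a set if $v/n$ does.

Put $R=\lceil L\rceil$ and $\la_k=\la_0R^{-k}$, and let $K\ge0$ be least with $\la_K\le1/Q$. Divide each $J_i$ into $R$ intervals of equal length, and repeat this $K$ times. A {\it cell of level} $k$ is a product $C=I_1\times\dots\times I_d$ of intervals from the $k$-th division that meets $V$. Its {\it children} are the cells of level $k+1$ contained in it.

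Since the $f_i$ are monotone and $1\le|f_i'|\le M$, any $d-1$ sides of a cell determine the remaining side up to $O(1)$ choices. Thus a cube of side $t\la_k$, where $t\ge1$, meets $O(t^{d-1})$ cells of level $k$. Likewise, a cell has $O(R^{d-1-s})$ children with $s$ prescribed sides, for $s=0,1,2$.

Let $\k_i(I)=\sup_If_i'-\inf_If_i'$ and $\k(C)=\sum_i\k_i(I_i)$. Then $0<\k(C)\ll1$. Since $f_i'$ is monotone, the values of $\k_i$ on the parts of an interval $I$ add up to at most $\k_i(I)$. Therefore
\begin{equation}\label{kappa}
\sum_{C'\text{ child of }C}\k(C')\ll R^{d-2}\k(C).
\end{equation}
We call $C$ {\it flat} if $\k(C)<Q^{-d-2}$. The children of a flat cell are flat.

For each cell $C$, of side $\la$ say, fix $x_C\in C\cap V$ and let $g_C$ be the vector with coordinates $f_i'(x_{C,i})$. Define
\begin{align*}
U(C)&=\{\xi\in\R^d:\ |\xi|\le1,\ |g_C\cdot\xi|\le\k(C)\},\\
B(C)&=\{t(1,x_C)+(0,\xi):\ |t|\le1/\la,\ \xi\in U(C)\}.
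\end{align*}
Then $\vol B(C)\asymp\k(C)/\la$. We abbreviate $\a_r(B(C))$ to $\a_r(C)$.

For $x\in C\cap V$, the difference $f_i(x_i)-f_i(x_{C,i})$ is within $\la\k_i(I_i)$ of $g_{C,i}(x_i-x_{C,i})$. Summing over $i$, we obtain
\begin{equation}\label{inside}
(x-x_C)/\la\in U(C),\qquad\text{and so}\qquad t(1,x)\in B(C)\ \text{ for }|t|\le1/\la.
\end{equation}
In particular, if $C$ has level $K$, then every solution lying in $C$ belongs to $B(C)\cap\Z^D$.

If $C'\subseteq C$ is a cell of side $\la/N$, then $U(C')\subseteq2U(C)$. Hence
\begin{equation}\label{nested}
B(C')\subseteq2B(C)+[-N,N]u,\qquad u=\la^{-1}(1,x_{C'})\in B(C).
\end{equation}
Lemmas \ref{minima} and \ref{stretch} now give
\begin{equation}\label{crude}
\a_r(C')\ll N\a_r(C),\qquad |B(C')\cap\Z^D|\ll N|B(C)\cap\Z^D|.
\end{equation}
The next lemma shows that, for a fixed subspace, the factor $N=R$ is not lost on average. We write $\sum'$ for a sum over the non-flat children $C'$ of $C$.

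\begin{lemma}\label{subspace}
Let $C$ be a cell of level less than $K$, and let $W$ be a rational subspace with $1\le\dim W\le d$. Then
$${\sum}'\a(B(C'),W)\ll R^{d-1}\log Q\cdot\a(B(C),W).$$
\end{lemma}

\begin{proof}
Let $\la$ be the side of $C$.

Suppose first that $\dim W\le d-1$. Let $\delta(C')$ be the distance from the vector $u$ in (\ref{nested}) to $W$, in the norm of $B(C)$. The linear map
$$t(1,x_C)+(0,\xi)\longmapsto(\la t,\xi)$$
sends $B(C)$ into $[-1,1]^D$, and sends $u$ to $(1,z)$, where $z=(x_{C'}-x_C)/\la$. Let $\widetilde W$ be the image of $W$. If $\delta(C')\le\sigma$, where $1/R\le\sigma\le1/2$, then $z$ is within $O(\sigma)$ of the affine space $\{y:(1,y)\in\widetilde W\}$. This space has dimension at most $d-2$, so $z$ lies in one of $O(\sigma^{2-d})$ fixed cubes of side $\sigma$. Each cube accounts for $O((\sigma R)^{d-1})$ children. Thus $O(\sigma R^{d-1})$ children have $\delta(C')\le\sigma$. Summing dyadically,
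$${\sum}'\min(R,1/\delta(C'))\ll R^{d-1}\log R,$$
and Lemma \ref{stretch} gives the claim.

Now let $W$ be a hyperplane, with primitive normal vector $(m_0,m)\in\Z\times\Z^d$. Let $h(C)$ be the maximum of $(m_0,m)\cdot b$ over $b\in B(C)$. The volume of a symmetric convex body is comparable to the volume of a central hyperplane section times the width perpendicular to it. Also, $\det(W\cap\Z^D)$ is the Euclidean length of $(m_0,m)$. Hence
$$\a(B(C),W)\asymp\frac{\vol B(C)}{h(C)}\asymp\frac{\k(C)}{\la\,h(C)},$$
and we have to prove that
\begin{equation}\label{goal}
{\sum}'\frac{\k(C')}{h(C')}\ll R^{d-2}\log Q\cdot\frac{\k(C)}{h(C)}.
\end{equation}

Put $\Delta(C)=\max_{i,j}|m_i/g_{C,i}-m_j/g_{C,j}|$. We claim that
\begin{equation}\label{support}
\max_{\xi\in U(C)}m\cdot\xi\asymp\Delta(C)+\k(C)|m|.
\end{equation}
For the upper bound, let $y_i=m_i/g_{C,i}$ and write
$$m\cdot\xi=y_1\,g_C\cdot\xi+\sum_i(y_i-y_1)g_{C,i}\xi_i.$$
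For the lower bound, test the vectors $e_i/g_{C,i}-e_j/g_{C,j}$ and $\pm\k(C)e_i/(dM)$. Consequently,
$$h(C)\asymp\la^{-1}|m_0+m\cdot x_C|+\Delta(C)+\k(C)|m|.$$

For any child $C'$, (\ref{inside}) and (\ref{support}) give
$$\la^{-1}|m\cdot(x_{C'}-x_C)|\ll\Delta(C)+\k(C)|m|,$$
and clearly $\Delta(C)\le\Delta(C')+2\k(C)|m|$. Therefore $h(C)\le c\,(h(C')+\k(C)|m|)$ for some constant $c$. If $h(C)\ge2c\k(C)|m|$, it follows that $h(C')\gg h(C)$ for all children, and (\ref{goal}) follows from (\ref{kappa}).

In the remaining case $m\ne0$. By homogeneity we may rescale so that $|m|=1$. Then $\k(C)/h(C)\gg1$, and it suffices to show that
\begin{equation}\label{tangent}
{\sum}'\frac{\k(C')}{\k(C')+\Delta(C')}\ll R^{d-2}\log Q.
\end{equation}
Fix $i$ and consider the non-flat children $C'=I_1'\times\dots\times I_d'$ with $\k_i(I_i')\ge\k(C')/d$. Every non-flat child arises for some $i$. Choose $j\ne i$ with $\max(|m_i|,|m_j|)=1$, and fix the side $I_j'$. There is a number $y$, not depending on the other sides, such that
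\begin{equation}\label{rho}
\rho(I_i'):=\sup_{x\in I_i'}|f_i'(x)-y|\ll\k(C')+\Delta(C').
\end{equation}
Indeed, $\Delta(C')\gg|m_ig_{C',j}-m_jg_{C',i}|$. If $|m_j|<1/(2M)$, then $|m_i|=1$ and $\Delta(C')\gg1$, so $y=0$ will do. Otherwise take $y=m_if_j'(z)/m_j$, where $z$ is the midpoint of $I_j'$.

As $I_i'$ varies, the intervals $[\inf_{I_i'}f_i',\sup_{I_i'}f_i']$ have disjoint interiors and lie in $[-M,M]$. Each has length $\k_i(I_i')\ge Q^{-d-2}/d$. For every $t$ in such an interval, $\rho(I_i')\ge\max(|t-y|,\k_i(I_i')/2)$. Hence
$$\sum_{I_i'}\frac{\k_i(I_i')}{\rho(I_i')}\le\int_{-M}^M\frac{dt}{\max(|t-y|,\,Q^{-d-2}/(2d))}\ll\log Q.$$
There are $R$ choices of $I_j'$, and $O(R^{d-3})$ children with given sides $I_i'$ and $I_j'$. Together with (\ref{rho}), this proves (\ref{tangent}).
\end{proof}

To deal with all subspaces at once, put $w_r=R^{-3r(D-r)/2}$ and
$$\beta(C)=\sum_{r=0}^Dw_r\,\a_r(C).$$
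By Lemma \ref{minima},
\begin{equation}\label{beta}
\beta(C)\ll|B(C)\cap\Z^D|\ll R^{O(1)}\beta(C).
\end{equation}

\begin{corollary}\label{step}
For every cell $C$ of level less than $K$,
$${\sum}'\beta(C')\ll R^{d-1}\log Q\cdot\beta(C).$$
\end{corollary}

\begin{proof}
We estimate $\sum'w_r\a_r(C')$ for each $r$. For $r=0$ we use that there are $O(R^{d-1})$ children. For $r=D$ we use (\ref{kappa}) and $\a_D(C)\asymp\vol B(C)$.

Let $1\le r\le d$, and let $\mu_i$ be the minima of $B(C)$. If $\mu_{r+1}\ge R\mu_r$, take the subspace $W_r$ given by Lemma \ref{minima} for $B(C)$. Every other $W$ of dimension $r$ satisfies
$$\a(B(C'),W)\ll R\,\a(B(C),W)\ll\a_r(C).$$
Thus $\a_r(C')\ll\a(B(C'),W_r)+\a_r(C)$, and Lemma \ref{subspace} gives the required bound.

If $\mu_{r+1}<R\mu_r$, then $\a_r(C)^2\le R\,\a_{r-1}(C)\a_{r+1}(C)$. Since $R^{3/2}w_r=(w_{r-1}w_{r+1})^{1/2}$, it follows from (\ref{crude}) that every child satisfies
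$$w_r\a_r(C')\ll Rw_r\a_r(C)\le\big(w_{r-1}\a_{r-1}(C)\,w_{r+1}\a_{r+1}(C)\big)^{1/2}\le\beta(C).$$
Summing over the children completes the proof.
\end{proof}

Lemma \ref{subspace} says nothing about flat cells. In such a cell we show instead that the solutions are confined to a set of codimension two.

\begin{lemma}\label{flat}
Let $C$ be a flat cell of level $k$, and let $N=R^{K-k}$. The solutions lying in $C$ occupy $O(N^{d-2}\log Q)$ cells of level $K$.
\end{lemma}

\begin{proof}
Let $C=I_1\times\dots\times I_d$ have side $\la$, and put $\ell=(-g_C\cdot x_C,\,g_C)\in\R^D$. By (\ref{inside}), every solution $b$ lying in $C$ satisfies $|\ell\cdot b|\le Q\k(C)<Q^{-d-1}$. Choose a maximal linearly independent family of these solutions. Its members have entries at most $Q$ and its Gram determinant is a positive integer, so the dual basis of its span consists of vectors of length $O(Q^d)$. The orthogonal projection $p$ of $\ell$ onto the span therefore has length $O(1/Q)$. As $\ell-p$ is orthogonal to all these solutions, they lie in an affine hyperplane
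$$H=\{x:\ m\cdot x=c\},\qquad 1/2\le|m_i|\le M+1.$$
We shall show that $H\cap V\cap C$ meets $O(N^{d-2}\log 2N)$ cells of level $K$. This suffices, since $N\le RQ$.

The functions $y_i=f_i'/m_i$ are strictly monotone. Let $T(\theta)$ be the sum over $i$ of the lengths of the intervals $\{x\in I_i:y_i(x)<\theta\}$. Then $T$ is continuous and non-decreasing, and it runs from $0$ to $d\la$. For $0<s<1$ let $\theta(s)$ be the least solution of $T(\theta)=sd\la$, and put $\theta(0)=-\infty$, $\theta(1)=+\infty$. The {\it boxes of generation} $\nu$ are the sets
$$\{x\in C:\ \theta(q2^{-\nu})\le y_i(x_i)<\theta((q+1)2^{-\nu})\text{ for all }i\},\qquad0\le q<2^\nu.$$
Each is a product of intervals of length at most $d\la2^{-\nu}$, and $C$ is the box of generation $0$.

Let $\nu_0$ be least with $2^{\nu_0}\ge N$. The boxes of generation $\nu_0$ meet $O(N)$ cells of level $K$ in total. Any point $x\in C$ outside them lies in a box of some generation $\nu<\nu_0$, but in neither of its two sub-boxes. If $\theta$ is the threshold separating these sub-boxes, then $P=\{i:y_i(x_i)\ge\theta\}$ is a non-empty proper subset of $\{1,\dots,d\}$.

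Fix the box and $P$, and let $x,x'$ be two such points of $H\cap V$. It is impossible that $m_i(x_i'-x_i)$ is positive for all $i\in P$ and negative for all $i\notin P$. For suppose it is, and let $\bar y_i$ be the mean of $y_i$ between $x_i$ and $x_i'$. Then $\bar y_i\ge\theta$ for $i\in P$ and $\bar y_i<\theta$ for $i\notin P$, whence
$$0=\sum_i\big(f_i(x_i')-f_i(x_i)\big)-\theta\,m\cdot(x'-x)=\sum_im_i(x_i'-x_i)(\bar y_i-\theta)>0.$$

Define $\omega\in\R^d$ by $m_i\omega_i=1/|P|$ for $i\in P$ and $m_i\omega_i=-1/(d-|P|)$ for $i\notin P$. Then $\omega$ is parallel to $H$, and $|\omega_i|\asymp1$ for all $i$. The part of $H$ in our box is covered by $O((N2^{-\nu})^{d-2})$ tubes of width $\la/N$ in the direction $\omega$. By the previous paragraph, any two of our points in the same tube are at distance $O(\la/N)$. So each tube contributes $O(1)$ cells of level $K$. The total number of cells is
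$$\ll N+\sum_{\nu<\nu_0}2^\nu(N2^{-\nu})^{d-2}\ll N^{d-2}\log2N,$$
because $d\ge3$.
\end{proof}

\section{The proof of Theorem \ref{count}}

Let $C_0$ be the cell of level $0$. A lattice point of $B(C_0)$ has $O(1/\la_0)$ possible first coordinates, and each leaves at most $3^d$ choices for the others. So $\beta(C_0)\ll1/\la_0$. Let $S_k$ be the sum of $\beta(C)$ over the non-flat cells of level $k$. The parent of a non-flat cell is non-flat, so Corollary \ref{step} gives
\begin{equation}\label{iterate}
S_k\ll(cR^{d-1}\log Q)^k/\la_0\qquad(0\le k\le K)
\end{equation}
for some constant $c\ge1$. By (\ref{inside}) and (\ref{beta}), the non-flat cells of level $K$ contain $\ll R^{O(1)}S_K$ solutions.

Every other solution lies in a flat cell $C$ that either equals $C_0$ or has a non-flat parent. Let $C^*$ be that parent, with $C^*=C_0$ in the first case. Let $k$ be the level of $C$ and put $N=R^{K-k}$. By Lemma \ref{flat}, the solutions in $C$ occupy $O(N^{d-2}\log Q)$ cells of level $K$. By (\ref{inside}), (\ref{crude}) and (\ref{beta}), each of these cells contains
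$$\ll RN\,|B(C^*)\cap\Z^D|\ll R^{O(1)}N\beta(C^*)$$
solutions. Each $C^*$ has $O(R^{d-1})$ children. Hence the flat cells in question of level $k\ge1$ contribute
$$\ll R^{O(1)}\log Q\cdot R^{(d-1)(K-k)}S_{k-1},$$
and the case $C=C_0$ contributes $\ll R^{O(1)}\log Q\cdot R^{(d-1)K}/\la_0$.

Summing over $k$ and using (\ref{iterate}), we find that the number of solutions is
$$\ll R^{O(1)}(c\log Q)^{K+2}R^{(d-1)K}/\la_0.$$
Finally, $R^K\le R\la_0Q$ and $K\le1+\log Q/\log R$. Our choice of $R$ gives $R^{O(1)}(c\log Q)^{K+2}=L^{O(1)}$, and the theorem follows. \hfill$\Box$

\section{The proof of Theorem \ref{main}}

We may assume that $f(0)=0$. For $X\subseteq(0,1]$ put $\E_n(X)=\E(f(X\cap n^{-1}\Z))$, so that $\E(A_n(f))=\E_n((0,1])$. Recall that
$$\E(A)=\lim_{T\to\infty}\frac1T\int_0^T\Big|\sum_{a\in A}e^{iat}\Big|^4dt.$$
In particular, $\E^{1/4}$ is subadditive on disjoint unions.

Let $X_j=\{x\in(0,1]:2^j\le f(x)<2^{j+1}\}$ for $j\in\Z$. If $a+b=c+d$ for positive numbers $a\ge b$ and $c\ge d$, then $1/2\le a/c\le2$. H\"older's inequality therefore gives
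$$\E(A_n(f))\le4\sum_{|j-j'|\le1}\E_n(X_j)^{1/4}\E_n(X_{j'})^{1/4}\,\E(A_n(f))^{1/2},$$
whence
\begin{equation}\label{dyadic}
\E(A_n(f))^{1/2}\ll\sum_j\E_n(X_j)^{1/2}.
\end{equation}

If both $x$ and $x+1/Q$ belong to $X_j$, then by convexity
$$2^j\le f(x)/x\le f'(x)\le Q\big(f(x+1/Q)-f(x)\big)\le2^jQ.$$
So each $X_j$ splits, independently of $n$, into $O(\log Q)$ intervals $Y$ of two kinds. A {\it short} interval has length at most $1/Q$, and may be a single point. A {\it long} interval is open, has length $|Y|>1/Q$, and satisfies $2^k\le f'\le2^{k+1}$ on $Y$ for some integer $k$. By subadditivity and the Cauchy--Schwarz inequality,
$$\E_n(X_j)^{1/2}\ll\log Q\sum_{Y\subseteq X_j}\E_n(Y)^{1/2}.$$
For $n\le Q$ a short interval contains at most two points of $n^{-1}\Z$, so the sum of $\E_n(Y)^{1/2}$ over all short intervals is $O(n)$. Thus (\ref{dyadic}) yields
\begin{equation}\label{pieces}
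\E(A_n(f))^{1/2}\ll\log Q\,\Big(n+\sum_{Y\text{ long}}\E_n(Y)^{1/2}\Big).
\end{equation}

For a long interval $Y$ we apply Theorem \ref{count} with $d=4$, $M=2$, $J_i=Y$, $f_1=f_2=2^{-k}f$ and $f_3=f_4=-2^{-k}f$. This gives
$$\sum_{n\le Q}\E_n(Y)\ll Q^3|Y|^2L^{O(1)}.$$
The lengths $|Y|$ add up to at most $1$. Applying Minkowski's inequality to (\ref{pieces}), we conclude that
$$\Big(\sum_{n\le Q}\E(A_n(f))\Big)^{1/2}\ll\log Q\cdot Q^{3/2}\Big(1+L^{O(1)}\sum_{Y\text{ long}}|Y|\Big)\ll Q^{3/2}L^{O(1)}.$$
This proves Theorem \ref{main}.

It remains to deduce Corollary \ref{almost}. For $16\le P\le Q$, Theorem \ref{main} shows that $\E(A_n(f))>n^{2+\varepsilon}$ for $\ll P^{1-\varepsilon}L^{O(1)}$ integers $n\in(P/2,P]$, and the same holds for $g$. Summing over dyadic $P$ bounds the number of exceptional $n$. For every other $n$, the Cauchy--Schwarz inequality gives
$$|A_n(f)\pm A_n(g)|\ge\frac{n^4}{\E(A_n(f))^{1/2}\,\E(A_n(g))^{1/2}}\ge n^{2-\varepsilon}.$$
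\hfill$\Box$

\end{document}
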